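\documentclass[12pt]{amsart}

\usepackage{hyperref}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newtheorem*{DFC}{Da Silva-Fukuda Conjecture}
\newtheorem*{PPT}{Pach-Pinchasi Theorem}
\newtheorem*{thm}{Main Theorem}

\newcommand{\R}{\mathsf R}
\newcommand{\B}{\mathsf B}

\begin{document}

\sloppy

\title[The da Silva-Fukuda Conjecture for oriented matroids]{Large counterexamples to the da~Silva-Fukuda Conjecture for oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Da Silva and Fukuda conjectured that, if a line splits a finite non-collinear set in the real plane as evenly as possible, then some two-point line has one point on each side. By enumerating small oriented matroids, Finschi and Fukuda found a counterexample with nine points, leaving open the possibility that the conjecture holds for all large sets, or for all sets of even size. We rule out both possibilities for oriented matroids: for each even $n\ge 1200$ there are counterexamples with $2n-1$ points and with $2n$ points. The corresponding questions for point sets in the real plane remain open.
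\end{abstract}

\maketitle

\section{Introduction}

In 1998, da Silva and Fukuda~\cite{dSF} proposed a two-coloured strengthening of the Sylvester-Gallai Theorem.

\begin{DFC}
Let $R$ and $B$ be finite sets of points in the real plane that are separated by a line and whose sizes differ by at most one. If $R\cup B$ is not collinear, then some line contains exactly one point of $R$ and exactly one point of $B$.
\end{DFC}

The conjecture concerns only the oriented matroid of $R\cup B$. Call a partition $(R,B)$ of the elements of an oriented matroid a {\em split} if the sign vector that is positive on $R$ and negative on $B$ is a tope. The conjecture then says that, for each split $(R,B)$ of a simple acyclic rank-$3$ oriented matroid with $\bigl||R|-|B|\bigr|\le 1$, there is a two-point line meeting both $R$ and $B$. Section~2 translates this into a statement about curves in a disc, and no knowledge of oriented matroids is needed after that.

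Pach and Pinchasi~\cite{PP} showed that neither the separation nor the condition on the sizes can be dropped. They also proved the following weaker conclusion, which needs no separation.

\begin{PPT}
Given $n$ red and $n$ blue points in the real plane, not all on a line, there is a line that contains points of both colours but at most two points of each colour.
\end{PPT}

Finschi and Fukuda~\cite{FF} tested the conjecture by generating all small acyclic rank-$3$ oriented matroids. They found exactly one counterexample; it has nine points and is representable over the reals. As far as we know, no other counterexample has been found, representable or not, and in particular none with $|R|=|B|$.

One could therefore hope that this example is sporadic, and that the conjecture holds for all large oriented matroids. The Sylvester-Gallai Theorem holds in that generality~\cite{KR}, and so does the Motzkin-Rabin Theorem on monochromatic lines, by the proof in~\cite{Chakerian}. We show that the conjecture does not.

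\begin{thm}
For each even integer $n\ge 1200$ and each $m\in\{n-1,n\}$, there is a simple acyclic rank-$3$ oriented matroid with a split $(R,B)$ such that $|R|=n$, $|B|=m$, and every line that meets both $R$ and $B$ has at least three points.
\end{thm}

We have not tried to optimize the bound on $n$. The construction starts from B\"or\"oczky's configuration, which consists of a regular polygon together with the points at infinity of its chords; see~\cite{CM}. Pach and Pinchasi also used regular polygons in their examples. We colour one arc of the polygon red and the rest blue, and we colour about a quarter of the points at infinity red. This gives the right sizes, but some tangents become two-point lines with both colours, and the colours are interleaved along the line at infinity. We repair both defects by deforming the dual arrangement.

These deformations bend lines, and we do not claim that the results are representable. So we fall short of resolving the problem for point sets, where the following remains open.

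\begin{conjecture}\label{real}
The da Silva-Fukuda Conjecture holds for all sufficiently large sets of points in the real plane.
\end{conjecture}

The main theorem does show that Conjecture~\ref{real} cannot be proved from Euler's formula, allowable sequences, or any other tool that applies equally to pseudolines. Pseudoline counterexamples to other problems on point sets were found by Lund, Purdy, and Smith~\cite{LPS}, for the strong Dirac Conjecture, and by Conlon and Lim~\cite{CL}, for a question of Kupitz. More background on coloured Sylvester-Gallai problems can be found in~\cite[Chapter~7]{BMP} and~\cite{BS}.

\section{Oriented matroids for geometers}

Our terminology for oriented matroids follows~\cite{BLSWZ}.

Consider a finite set of points in the plane with distinct first coordinates, where the red points lie to the right of the vertical axis and the blue points lie to the left. Replace each point $(a,b)$ by the line $y=ax+b$. Collinear points become concurrent lines, the red lines have positive slope, and the blue lines have negative slope. The lines therefore meet a large circle in four groups, which are red, blue, red, and blue in turn. Passing to oriented matroids amounts to keeping this picture while allowing the lines to bend.

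A {\em diagram} is a finite set of simple arcs in a closed disc, called {\em wires}, each coloured red or blue. The wires meet the boundary just in their ends, and these ends are all distinct. Any two wires have at most one common point, and they cross there. We allow three or more wires to pass through one point. A diagram is {\em complete} if every two wires cross.

A diagram is {\em separated} if the ends of the wires form four non-empty {\em blocks} along the boundary, coloured red, blue, red, and blue in turn, and each wire has one end in each block of its colour. In that case every red wire crosses every blue wire. A point is {\em bad} if it lies on exactly one red wire and exactly one blue wire.

Consider a complete separated diagram whose wires do not all pass through one point. After a homeomorphism, the two ends of each wire are antipodal. Regarding the disc as a hemisphere and adding an antipodal copy, we get an arrangement of pseudocircles on the sphere. Choose boundary points $u$ and $v$ immediately before and after one of the blue blocks, and let the positive side of each pseudocircle be the side containing $u$.

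By the Topological Representation Theorem (see~\cite[Chapters~5 and~6]{BLSWZ}), this arrangement defines a simple rank-$3$ oriented matroid on the set of wires. Its lines are the sets of wires through the crossing points, and its topes are the sign vectors of the cells. The cell containing $u$ shows that the oriented matroid is acyclic, and the cell containing $v$ shows that the colour classes form a split. The two-point lines with both colours correspond to the bad points.

It is convenient that completeness comes for free. We often enlarge the disc by a thin collar and continue the wires across it.

\begin{lemma}\label{complete}
Every separated diagram can be extended to a complete separated diagram, with the same number of wires of each colour and with no new bad points.
\end{lemma}

\begin{proof}
Read both red blocks clockwise. Two red wires cross if and only if they appear in the same order in the two blocks. So, if some two red wires do not cross, then there are two such wires that are consecutive in the first block. Make these two cross in a collar. Repeat this until all red wires cross, and then do the same for blue. Each new crossing involves only one colour.
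\end{proof}

\section{The proof}

By the discussion in Section~2, the main theorem is a consequence of the following result.

\begin{theorem}\label{diagram}
For each even integer $n\ge 1200$ and each $m\in\{n-1,n\}$, there is a separated diagram with $n$ red wires and $m$ blue wires that has no bad point and whose wires do not all pass through one point.
\end{theorem}

\begin{proof}
Write $n=16k-4-2e$, where $k$ is odd and $0\le e\le 15$. Then $k\ge 77$, so we can choose integers $\alpha,\beta\ge 60$ with $\alpha+\beta=2k-4-e$. Let $c:=n-4k$; note that $c$ is even. We begin in the rectangle
\[
Q:=\bigl[\tfrac14,\,n-\tfrac14\bigr]\times[-1,\,n+1].
\]
By the {\em half-turn} we mean the map $(x,y)\mapsto(n-x,n-y)$, which preserves $Q$. A {\em node} is an integer point $(x,y)$ with $0<x<n$, $0\le y\le n$, and $x+y$ even.

For each even $p$ with $0\le p\le n$, let $A_p$ be the graph of $y=|x-p|$ in $Q$, and let $A'_p$ be its image under the half-turn. Thus $A'_p$ is given by $y=x+p$ for $x\le n-p$ and by $y=2n-p-x$ for $x\ge n-p$. We call these wires {\em zigzags}. Colour $A_p$ and $A'_p$ red if $p<c$, and blue otherwise. Since $A'_0=A_0$ and $A'_n=A_n$, there are $n$ zigzags, of which $c-1$ are red.

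\begin{claim}\label{zigzags}
The zigzags have the following properties.
\begin{enumerate}
\item[(i)] Each node with $0<y<n$ is on exactly two zigzags, and they cross there. The node $(p,0)$ is on $A_p$ only.
\item[(ii)] Two zigzags meet at most once, and only at a node. For $0<p<n$, the zigzags $A_p$ and $A'_p$ are disjoint.
\item[(iii)] Blue zigzags satisfy $x+y\ge c$, and red zigzags satisfy $x-y\le c-2$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim.]
The straight pieces of the zigzags are the parts with $0\le y\le n$ of the lines on which $x+y$ or $x-y$ is an even constant. A zigzag turns only at $y=0$ or $y=n$. This gives (i), and shows that zigzags meet only at nodes.

For $p\ne q$, the zigzags $A_p$ and $A_q$ meet only at $x=(p+q)/2$; the pair $A'_p,A'_q$ is symmetric. For $0<p,q<n$, the zigzags $A_p$ and $A'_q$ meet where $|x-p|+|x-n+q|=n$, that is, at $x=(p-q)/2$ or $x=n+(p-q)/2$. At most one of these values occurs in $Q$, and neither does when $p=q$. This proves (ii).

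Finally, both $A_p$ and $A'_p$ satisfy $x-y\le p\le x+y$, which gives (iii).
\end{proof}

For each $t\in\{1,\dots,n-1\}$, add the vertical segment $x=t$ as a wire, called {\em column} $t$. Colour the odd columns blue. Colour the even columns $2,4,\dots,n-2$, from left to right, according to the word
\begin{equation}\label{word}
(\R\B)^k\;\R\R\;(\R\B)^\alpha\;\R^e\;(\R\B)^\beta\;\R\R\R\;(\B\R)^k.
\end{equation}
This word has $8k-3-e=n/2-1$ letters, as required, and $4k+1$ of them are $\R$. So we now have $(c-1)+(4k+1)=n$ red wires and $n-1$ blue wires.

Note that the columns $c-6$, $c-4$, and $c-2$ are red, and that the red columns to their right are $c+2,c+6,\dots,n-2$. Reversing the word~\eqref{word} just exchanges $\alpha$ and $\beta$. So the half-turn carries our picture to another of the same kind.

The bad points at this stage all lie on $y=0$ or $y=n$, and we remove them by bending columns. Let $s_1>s_2>\cdots$ be the red columns up to and including $c-6$. Let $t_1>t_2>\cdots$ be the even blue columns less than $c$, the last of which is $4$, followed by the numbers $0,-4,-8,\dots$. We call $t_\nu$ the {\em target} of column $s_\nu$.

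\begin{claim}\label{targets}
Each even blue column less than $c$ is a target, as is $0$. Moreover, for each column $s_\nu$,
\[
t_{\nu+1}\le t_\nu-4,\qquad 0<s_\nu-t_\nu\le 70,\qquad\text{and}\qquad s_\nu+3(s_\nu-t_\nu)\le c.
\]
\end{claim}

\begin{proof}[Proof of claim.]
Reading the even columns downwards from $c-6$ gives the word
\[
\R\;(\B\R)^\beta\;\R^e\;(\B\R)^\alpha\;\R\R\;(\B\R)^k.
\]
It has more letters $\R$ than $\B$, which proves the first statement. Continue it with $\B\R\B\R\cdots$ for the positions $0,-2,-4,\dots$. The result is the alternating word $\R\B\R\B\cdots$ with $e+2$ extra letters $\R$ inserted, none among the first $2\beta+1$ places. No two letters $\B$ are adjacent, so $t_{\nu+1}\le t_\nu-4$.

The $\nu$-th $\R$ precedes the $\nu$-th $\B$. The former is in place at least $2\nu-1-(e+2)$, and the latter is in place at most $2\nu+(e+2)$. Hence $0<s_\nu-t_\nu\le 2(2e+5)\le 70$.

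If $\nu\le\beta$, then $s_\nu-t_\nu=2$ and $s_\nu\le c-6$. If $\nu>\beta$, then $s_\nu\le c-6-4\beta<c-210$. The last inequality follows in both cases.
\end{proof}

To {\em bend} column $s$ at height $h$ with a given slope, replace the part of it below $(s,h)$ by the ray of that slope going down from $(s,h)$, stopping at the boundary of $Q$. We make the following bends.
\begin{enumerate}
\item[(B1)] Bend each column $s_\nu$ at height $3(s_\nu-t_\nu)$ with slope $3$, so that it aims at $(t_\nu,0)$.
\item[(B2)] Bend column $c-4$ at height $4$ with slope $3$, so that it passes through $(c-5,1)$.
\item[(B3)] For each red column $s>c$, bend the blue column $s-1$ at height $3$ with slope $-3$, so that it passes through $(s,0)$.
\end{enumerate}
All of this takes place at heights at most $210<n/2$. We treat the upper half of $Q$ in the same way, by applying the half-turn, making the corresponding bends, and turning back. A bent column keeps its name.

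In the lower half, a column $s_\nu$ with $t_\nu\le 0$ now ends on the left side of $Q$, at height $\frac34-3t_\nu$. Every other column ends on the bottom side.

We need two facts about the new rays. First, each point of a ray that has an integer $x$-coordinate is a node. Second, by Claim~\ref{targets}, the bends in (B1) and (B2) are at points with $x+y\le c$, while those in (B3) are at points with $x-y\ge c-2$. So Claim~\ref{zigzags}(iii) gives the following.
\begin{itemize}
\item[$(*)$] Strictly beyond a bend, neither the discarded part of a column nor its new ray meets a zigzag of the other colour.
\end{itemize}

\begin{claim}\label{middle}
The zigzags and columns form a diagram in $Q$ with no bad point, in which columns of the same colour are disjoint.
\end{claim}

\begin{proof}[Proof of claim.]
Each column is the graph of a $\frac13$-Lipschitz function of $y$, and each zigzag is the graph of a $1$-Lipschitz function of $x$. So a column and a zigzag meet at most once, and they cross if they meet. Zigzags end at heights that differ by $\frac14$ from even integers, so they share no ends with the columns.

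Now consider the columns in the lower half. Column $s_\nu$ is given there by $x=\min(s_\nu,\,t_\nu+y/3)$, and column $c-4$ by $x=\min(c-4,\,c-5+(y-1)/3)$. Since $t_1=c-8$ and both $(s_\nu)$ and $(t_\nu)$ decrease, the red columns are pairwise disjoint. So, clearly, are the blue columns.

Red columns move only to the left and blue columns move only to the right. So, in the lower half, a red column $s$ can meet a blue column $t$ only if $t<s$. When they do meet, one of the two is vertical throughout the lower half, and they cross once. In the upper half they can meet only if $t>s$. Hence we have a diagram.

Let $z$ be a point on both a red wire and a blue wire. By symmetry we may assume that $z$ has height at most $n/2$. We find a third wire through $z$.

If both wires are zigzags, then $z$ is a node, and by $(*)$ the column that originally passed through $z$ still does so. If both are columns, then $z$ lies on a new ray and has an integer $x$-coordinate. So $z$ is a node, and it lies on a zigzag.

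Suppose, then, that the wires are a zigzag and column $t$. By $(*)$, the point $z$ lies on the line $x=t$, so it is a node. If its height is positive, then it is on two zigzags. Otherwise $z=(t,0)$, where $t$ is even, and the zigzag is $A_t$. If $t<c$, then $A_t$ is red and column $t$ is blue, so $t$ is a target and (B1) provides a third wire. If $t\ge c$, then column $t$ is red, and (B3) provides a third wire.
\end{proof}

The colours are still interleaved along the top and bottom of $Q$. The next claim lets us sort them.

\begin{claim}\label{sort}
Suppose that some red wires and $b$ blue wires enter a box through its top side, with the blue wires numbered $1,\dots,b$ from left to right. Define the {\em load} of a red wire to be the number of blue wires to its left. Suppose that the loads are distinct, that they lie in $\{2,\dots,L\}$ where $L\le b$, and that any two loads differing by less than $3$ are both even. Then the wires can be continued to the bottom of the box, as a diagram with no bad point, so that
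\begin{enumerate}
\item[(i)] each red wire crosses precisely the blue wires that start to its left,
\item[(ii)] no two red wires cross, and
\item[(iii)] blue wires $i$ and $j$ cross only if $i+j\le L+2$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim.]
We draw the wires from the top down by repeatedly reversing a run of consecutive wires, which we do by passing them through a common point.

For $s\ge 1$, let $\pi_s$ list the blue wires $i$ in increasing order of $|2i-s-\frac12|$. Then $i$ and $j$ are out of their natural order in $\pi_s$ if and only if $i+j\le s$. In particular, $\pi_1$ is the natural order. For $s\le b$, the wires $1,\dots,s$ fill the first $s$ places of $\pi_s$, and $\pi_{s+1}$ is obtained by swapping each pair $\{i,j\}$ with $i+j=s+1$. Call this {\em step $s$}.

The two wires of each such pair are adjacent in $\pi_s$, and the pairs appear in increasing order of $|i-j|$. If $s$ is even, then the pairs partition $\{1,\dots,s\}$. If $s$ is odd, then they miss only the wire $(s+1)/2$, which is in the first place.

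Perform steps $1,\dots,L$ in order. A red wire with load $s$ stays in place until step $s$, at which time it is immediately to the right of the first $s$ blue wires. During that step it crosses all of them, and it then stays to the left of all the blue wires. If $s$ is even, we simply pass it through the $s/2$ crossing points of step $s$, from right to left.

Suppose that the load $s$ is odd, and let $g:=(s+1)/2$, so that $g\ge 2$. The order $\pi_s$ begins with $g,\,g-1,\,g+1$. Omit the swap $\{g-1,g\}$ from step $s-1$. Then step $s$ starts with $g-1,\,g,\,g+1$ in the first three places, and we reverse these three at a single point instead of swapping $\{g-1,g+1\}$. The result is $\pi_{s+1}$ with the swap $\{g,g+1\}$ already made, so we omit that swap from step $s+1$, if there is such a step. The red wire passes through the other crossing points of step $s$, from right to left, and finally through the triple point.

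No other load is within $2$ of an odd load, so these changes interfere neither with each other nor with any other red wire. Each pair of wires crosses at most once, and each crossing on a red wire involves at least two blue wires. Properties (i), (ii), and (iii) are clear from the construction.
\end{proof}

Let $b$ be the number of blue columns, all of which run from the top of $Q$ to the bottom.

\begin{claim}\label{loads}
The columns that end on the bottom of $Q$ satisfy the hypotheses of Claim~\ref{sort} with $L=b-2$.
\end{claim}

\begin{proof}[Proof of claim.]
The load of a column $s_\nu$ with $t_\nu>0$ is the number of blue columns less than $t_\nu$. The smallest of these loads is $2$, since the blue columns less than $4$ are $1$ and $3$. Consecutive loads of this kind differ by at least $3$, on account of the blue columns $t_{\nu+1}$, $t_{\nu+1}+1$, and $t_\nu-1$.

From the end of column $s_1=c-6$ onwards, the columns reach the bottom of $Q$ in the order
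\[
\mathbf{c-6},\ c-8,\ c-7,\ \mathbf{c-4},\ c-5,\ c-3,\ \mathbf{c-2},\ c-1,\ c,\ \mathbf{c+2},\ \dots,
\]
where the red columns are in bold. So the loads of these four red columns increase in steps of $2$. Exactly $3k+1$ of the first $c-2$ columns are red, so the load of column $c-2$ is $(c-2)-(3k+1)$. This is even, since $k$ is odd. Hence all four loads are even.

For red columns $s$ and $s+4$ with $s>c$, the blue columns ending between them are $s-1$, $s+1$, and $s+2$, so their loads differ by $3$. The last red column is $n-2$, and only the blue columns $n-3$ and $n-1$ end to its right. So its load is $b-2$.
\end{proof}

Attach a box to the bottom of $Q$ and continue the columns through it as in Claim~\ref{sort}. Using the half-turn, attach a second box to the top of $Q$ in the same way.

We check that no two wires cross twice. Number the blue columns $1,\dots,b$ from left to right. Two of them, $i$ and $j$, do not meet in $Q$. They cross in the lower box only if $i+j\le b$. They cross in the upper box only if $(b+1-i)+(b+1-j)\le b$, that is, only if $i+j\ge b+2$. Red columns never meet each other. In the lower box, a red column $s$ crosses only blue columns $t<s$ that it has not crossed in $Q$, and in the upper box it crosses only blue columns $t>s$ that it has not crossed in $Q$. The zigzags do not enter the boxes. So we have a diagram, and it has no bad point.

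Along the bottom of the lower box, the red ends are to the left of the blue ends. On the left side of $Q$, the red ends are at heights less than $c-1$, while the blue ends are at heights at least $c-\frac14$. The top and the right side are symmetric to these under the half-turn. So there are red blocks around the lower left and upper right corners, and blue blocks around the other two corners. Each wire has one end in each block of its colour, and hence the diagram is separated. The zigzags alone do not all pass through one point. This proves the theorem for $m=n-1$.

For $m=n$ we add one more blue wire, using the following claim.

\begin{claim}\label{runs}
The wires ending in the lower left block can be partitioned into runs of consecutive wires, where each run consists of at least two wires that are pairwise disjoint.
\end{claim}

\begin{proof}[Proof of claim.]
The red columns that pass through the lower box are pairwise disjoint, and we take them as one run.

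If we prolong a red wire that ends on the left side of $Q$, then it meets the line $x=0$ at a point $(0,p)$, where $p$ is even and $0\le p\le c-2$. Group these wires according to $p$. The wires in the group for $p$ end at heights within $\frac34$ of $p$, so each group is a run.

The group for $p=0$ consists of $A_0$ and the column with target $0$. The group for $p>0$ consists of $A_p$, $A'_p$, and at most one column. The zigzags $A_p$ and $A'_p$ are disjoint, by Claim~\ref{zigzags}. A column and a zigzag in the same group are also disjoint, since their prolongations meet at $(0,p)$ and, by the Lipschitz bounds in the proof of Claim~\ref{middle}, nowhere else.
\end{proof}

In a collar, reverse each of these runs at a single point. Draw a new blue wire through these points in turn, with its ends immediately before and after the block. It crosses each red wire once and meets no blue wire, and each new crossing involves at least two red wires. Its ends join the two blue blocks, so the diagram remains separated. This proves the theorem for $m=n$.
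\end{proof}

\end{document}
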